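\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Sharp anti-concentration for uniform random walks\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a walk in $\R^d$ with steps of prescribed lengths in independent uniform directions. K\"onig and Rudelson bounded from below, by a constant smaller than $0.155$, the probability that its final distance from the origin is at least the root mean square distance. We prove that, for every $d\ge500$, the best constant is $\P(\chi_d^2\ge d)$, and that the same sharp bound holds for all quadratic forms in the directions. For $3\le d<500$ we do not determine the best constant, but we show that it exceeds $0.3$.
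\end{abstract}

\section{Introduction}

Let $\xi_1,\xi_2,\ldots$ be independent random vectors, uniformly distributed on the unit sphere of $\R^d$. A uniform random walk with step lengths $a=(a_1,\ldots,a_n)$ ends at the point
\[
  S=a_1\xi_1+\cdots+a_n\xi_n ,
\]
and $\E|S|^2=|a|^2$. Such walks go back to Pearson \cite{Pea05}, and their distributions for a few unit steps are described in detail in \cite{BSV16}. We are concerned with a question about all step lengths at once, namely the value of
\begin{equation}\label{eq:cd}
  c_d=\inf_{n,\,a}\ \P\bigl(|S|\ge|a|\bigr).
\end{equation}

For $d=1$ the directions are random signs. Hitczenko and Kwapie\'n \cite{HK94} conjectured that $c_1=7/32$, and this was proved by Hollom and Portier \cite{HP23} after earlier bounds in \cite{Ole96,DK22}. For $d\ge2$ the problem arose in the work of K\"onig and Rudelson on noncentral sections of the cube and the polydisc. They showed \cite[Proposition~5.1]{KR20} that
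\begin{equation}\label{eq:KR}
  c_d\ge\frac{2\sqrt3-3}{3+4/d},\qquad c_3\ge0.1268,\qquad c_4\ge0.1407 .
\end{equation}
All of these bounds are below $0.155$, and we know of no better ones. The inequality was extended to matrix coefficients in \cite{CLT22} and applied to concentration functions in \cite{MTW24}. In the other direction, as noted in \cite[Remark~5.2]{KR20}, the central limit theorem gives
\begin{equation}\label{eq:gamma}
  c_d\le\gamma_d:=\P(\chi_d^2\ge d).
\end{equation}
For instance, $\gamma_2=1/e$ and $\gamma_3\approx0.392$, while $\gamma_d\to1/2$ as $d\to\infty$. Our main result is that
\[
  c_d=\gamma_d\qquad\text{for all } d\ge500 .
\]

In fact, we treat every quadratic form
\[
  Q_A=\sum_{j,l=1}^n a_{jl}\langle\xi_j,\xi_l\rangle
\]
with a real symmetric matrix $A=(a_{jl})$. Its mean is $\tr A$, and $|S|^2$ is the case $a_{jl}=a_ja_l$. For random signs, the problem of bounding $\P(Q_A\ge\tr A)$ from below was raised in robust optimization by Ben-Tal, Nemirovski and Roos \cite{BNR02}, and universal bounds were found in \cite{HLNZ08,Ver08}. Suppose that the off-diagonal part $A_0$ of $A$ is nonzero, and define the \emph{deficit}
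\begin{equation}\label{eq:delta}
  \delta(A)=1-\frac{\tr A_0^3}{(\tr A_0^2)^{3/2}} .
\end{equation}
It is always positive, and we show in Theorem~\ref{thm:main} that, for $d\ge500$,
\begin{equation}\label{eq:intro}
  \left|\P(Q_A\ge\tr A)-\gamma_d-\frac{\delta(A)}{3\sqrt{\pi d}}\right|\le\frac{4\,\delta(A)}{d}.
\end{equation}
The error is proportional to the deficit. This is why \eqref{eq:intro} gives the exact constant in a fixed dimension, although the deficit can be arbitrarily small.

We write $k=d/2$ in all that follows. The letter $\xi$ denotes a uniform unit vector, and $g,g_1,g_2,\ldots$ are independent centred Gaussian vectors in $\R^d$ with covariance $I/d$. If $G_b$ is a gamma variable with shape $b$ and scale $1$, then $|g|^2$ is distributed like $G_k/k$, and $\gamma_d=\P(G_k\ge k)$.

In Section~\ref{sec:basic}, we express the difference between a Gaussian step and a uniform step in terms of a uniform step in dimension $d+4$. Section~\ref{sec:high} contains the proof of \eqref{eq:intro}, first for Gaussian steps (\S\ref{ssec:gauss}) and then for uniform ones (\S\ref{ssec:unif}). In Section~\ref{sec:low}, we prove that $|S|$ has a log-concave density whenever $d\ge3$, and deduce that $c_d>0.3$ in all these dimensions. The questions that remain are collected in Section~\ref{sec:conc}.

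\section{Basic facts about the steps}\label{sec:basic}

\subsection{The characteristic functions}

For $\mu>0$, let
\[
  \varphi_\mu(w)=\sum_{m\ge0}\frac{(-w)^m}{m!\,(\mu)_m},
  \qquad\text{so that}\qquad
  \varphi_{\nu+1}(t^2/4)=\Gamma(\nu+1)\Bigl(\frac2t\Bigr)^{\nu}J_\nu(t).
\]
The characteristic function of a step is $\E e^{i\langle x,\xi\rangle}=\varphi_k(|x|^2/4)$, and differentiation raises the dimension by two; see, for instance, \cite[Section~2]{BSV16}. We need the relations
\begin{equation}\label{eq:contig}
  \varphi_k'=-\frac{\varphi_{k+1}}{k},\qquad
  \varphi_{k+1}(w)-\varphi_k(w)=\frac{w\,\varphi_{k+2}(w)}{k(k+1)},
\end{equation}
which follow by comparing coefficients.

Let $\omega$ consist of the first $d$ coordinates of a uniform unit vector in $\R^{d+4}$, and let $T$ have density $2t$ on $[0,1]$. With $g$, $\omega$ and $T$ independent, put
\begin{equation}\label{eq:zeta}
  \zeta=\sqrt{1-T}\,g+\sqrt T\,\omega .
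\end{equation}

\begin{lemma}[Dimension shift]\label{lem:shift}
For all $x\in\R^d$,
\begin{equation}\label{eq:shift}
  \E e^{i\langle x,g\rangle}-\E e^{i\langle x,\xi\rangle}
  =\frac{|x|^4}{32k^2(k+1)}\,\E e^{i\langle x,\zeta\rangle}.
\end{equation}
\end{lemma}

\begin{proof}
Let $w=|x|^2/4$. By \eqref{eq:contig},
\[
  -\frac{\mathrm d}{\mathrm dt}\Bigl[e^{-(1-t)w/k}\varphi_k(tw)\Bigr]
  =\frac{t\,w^2}{k^2(k+1)}\,e^{-(1-t)w/k}\varphi_{k+2}(tw).
\]
Integrate over $0\le t\le1$, and note that $g$ and $\omega$ have the characteristic functions $e^{-w/k}$ and $\varphi_{k+2}(w)$.
\end{proof}

\begin{lemma}[A majorant]\label{lem:major}
Let $\kappa\ge41$, $\alpha=(\kappa-1)/2$ and $\psi(y)=(1+y/\alpha)^{-\alpha}$. Then $|\varphi_\kappa(w)|\le\psi(w/\kappa)$ for all $w\ge0$.
\end{lemma}

\begin{proof}
Put $\nu=\kappa-1$ and $t=2\sqrt w$. We use three classical facts \cite[\S\S13.42, 15.3, 15.41]{Wat44}: $|J_\nu(t)|\le1$, the positive zeros $z_m$ of $J_\nu$ exceed $\nu$, and $\varphi_\kappa(w)=\prod_m(1-t^2/z_m^2)$. The linear term of this product shows that $\sum_m t^2/z_m^2=w/\kappa$. Hence, for $t\le\nu$,
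\[
  0<\varphi_\kappa(w)\le e^{-w/\kappa}\le\psi(w/\kappa).
\]
For $t\ge\nu$, Stirling's formula gives $|\varphi_\kappa(w)|\le3\sqrt\nu\,(2/e)^\nu(\nu/t)^\nu$, whereas
\[
  \psi(w/\kappa)=\Bigl(1+\frac{t^2}{2\kappa\nu}\Bigr)^{-\nu/2}\ge(2/3)^{\nu/2}(\nu/t)^\nu .
\]
Since $\sqrt6/e<0.91$ and $3\sqrt\nu\,(0.91)^\nu<1$ for $\nu\ge40$, the claim follows.
\end{proof}

\subsection{Two moment comparisons}

The following inequalities are known; see \cite{KK01,BC02} for the first and \cite{CST24} for the second. We include their short derivation from Lemma~\ref{lem:shift}.

\begin{corollary}[Comparison with Gaussian moments]\label{cor:mom}
Let $|a|=1$. If $d\ge3$, then $\E|S|\ge\E|g|$. If $d\ge16$, then $\E|S|^{-10}\le\E|g|^{-10}$.
\end{corollary}

\begin{proof}
By \eqref{eq:shift} and Fourier inversion,
\[
  \E f(x+cg)-\E f(x+c\xi)=\frac{c^4}{32k^2(k+1)}\,\E\,\Delta^2f(x+c\zeta)
\]
for Schwartz functions $f$. By truncation, this extends to smooth $f$ whose derivatives grow at most polynomially. Replacing the steps one at a time, we see that $\Delta^2f\ge0$ implies $\E f(S)\le\E f(g)$.

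Let $u=|x|^2+\varepsilon$ with $\varepsilon>0$. Then
\[
  -\Delta u^{-p}=2p(d-2p-2)\,u^{-p-1}+4p(p+1)\,\varepsilon\,u^{-p-2}.
\]
Applying this twice shows that $\Delta^2u^{-5}\ge0$ for $d\ge16$, and that
\[
  -\Delta^2u^{1/2}=(d-1)(d-3)u^{-3/2}+6(d-3)\varepsilon u^{-5/2}+15\varepsilon^2u^{-7/2}\ge0
\]
for $d\ge3$. It remains to let $\varepsilon\to0$.
\end{proof}

\section{Quadratic forms in high dimensions}\label{sec:high}

In this section $d\ge500$, that is, $k\ge250$. Neither $\delta(A)$ nor the event $Q_A\ge\tr A$ changes if we delete the diagonal of $A$ or multiply $A$ by a positive number. In \S\S\ref{ssec:def}--\ref{ssec:unif} we therefore assume that
\[
  a_{jj}=0\ \text{ for all } j,\qquad \tr A^2=1 .
\]
The eigenvalues $\lambda_j$ of $A$ and the deficit $\delta=\delta(A)$ then satisfy
\[
  \sum_j\lambda_j=0,\qquad\sum_j\lambda_j^2=1,\qquad\delta=\sum_j\lambda_j^2(1-\lambda_j).
\]
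We write
\[
  X(\eta_1,\ldots,\eta_n)=k\sum_{j,l}a_{jl}\langle\eta_j,\eta_l\rangle,\qquad
  X_\xi=X(\xi_1,\ldots,\xi_n),\qquad X_g=X(g_1,\ldots,g_n).
\]
Both $X_\xi$ and $X_g$ are nonconstant real-analytic functions on connected manifolds, so their laws have no atoms. For any integrable random variable $Z$ without atoms, the inversion formula reads
\begin{equation}\label{eq:inv}
  \P(Z\ge0)=\frac12+\frac1\pi\lim_{L\to\infty}\int_0^L\operatorname{Im}\E e^{isZ}\,\frac{\mathrm ds}{s}.
\end{equation}

\subsection{The deficit}\label{ssec:def}

The \emph{influence} of the $m$th step is $\tau_m=\sum_ja_{mj}^2$. Note that $\sum_m\tau_m=1$.

\begin{lemma}[The deficit controls the influences]\label{lem:infl}
We have $\sum_m\tau_m^2\le\delta$. In particular, $\delta\ge1/n$.
\end{lemma}

\begin{proof}
Let $v$ be the $m$th column of $A$, so that $(A^3)_{mm}=\langle Av,v\rangle$ and $|v|^2=\tau_m$. Since $v_m=0$, we may replace the $m$th row and column of $A$ by zeros without changing $\langle Av,v\rangle$. The resulting matrix has Hilbert--Schmidt norm $\sqrt{1-2\tau_m}$. Therefore
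\[
  (A^3)_{mm}\le\tau_m\sqrt{1-2\tau_m}\le\tau_m(1-\tau_m),
\]
and we sum over $m$.
\end{proof}

\subsection{Gaussian steps}\label{ssec:gauss}

Extremal probabilities of positive semidefinite Gaussian quadratic forms were studied by Sz\'ekely and Bakirov \cite{SB03}. We need an estimate which allows eigenvalues of both signs and is linear in the deficit.

\begin{proposition}[The Gaussian case]\label{prop:gauss}
We have
\[
  \left|\P(X_g\ge0)-\gamma_d-\frac{\delta}{3\sqrt{2\pi k}}\right|\le\frac{\delta}{5k}.
\]
\end{proposition}

\begin{proof}
After diagonalizing $A$, we see that $X_g$ is a combination of independent copies of $G_k-k$ with coefficients $\lambda_j$. The characteristic functions of $G_k-k$ and $X_g$ are thus $e^{-k(\mu_0+i\theta_0)}$ and $e^{-k(\mu_1+i\theta_1)}$, where
\begin{align*}
  \mu_0&=\tfrac12\log(1+s^2), & \theta_0&=s-\arctan s,\\
  \mu_1&=\tfrac12\sum_j\log(1+\lambda_j^2s^2), & \theta_1&=\sum_j(\lambda_js-\arctan\lambda_js).
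\end{align*}
For $0\le t\le1$, let $\mu_t=(1-t)\mu_0+t\mu_1$ and $\theta_t=(1-t)\theta_0+t\theta_1$. For $s\ge0$ we have
\begin{equation}\label{eq:mut}
  e^{-ks^2/2}\le e^{-k\mu_t}\le(1+s^2)^{-k/2},\qquad|\theta_t|\le s^3/3 .
\end{equation}
Differentiating $-e^{-k\mu_t}\sin k\theta_t$ with respect to $t$, we obtain from \eqref{eq:inv} that
\begin{equation}\label{eq:interp}
  \P(X_g\ge0)-\gamma_d=\frac k\pi\int_0^1\!\!\int_0^\infty e^{-k\mu_t}B_t(s)\,\frac{\mathrm ds}{s}\dd t,
\end{equation}
where $B_t=(\theta_0-\theta_1)\cos k\theta_t+(\mu_1-\mu_0)\sin k\theta_t$.

Both differences in $B_t$ are controlled by the deficit. Indeed, their derivatives in $s$ are
\begin{align*}
  (\theta_0-\theta_1)'&=s^2\sum_j\lambda_j^2(1-\lambda_j)\,\frac{1-\lambda_js^2}{(1+s^2)(1+\lambda_j^2s^2)},\\
  (\mu_1-\mu_0)'&=s^3\sum_j\lambda_j^2(1-\lambda_j)\,\frac{1+\lambda_j}{(1+s^2)(1+\lambda_j^2s^2)}.
\end{align*}
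The fraction in the second line lies in $[0,2]$. The one in the first line has modulus at most $1$. It is also at least $1-3s^2$: this is trivial for $s\ge1$, and for $s\le1$ the fraction is at least $(1-s^2)^3$. Hence
\[
  |\theta_0-\theta_1|\le\frac{\delta s^3}{3},\qquad
  \theta_0-\theta_1\ge\delta\Bigl(\frac{s^3}{3}-\frac{3s^5}{5}\Bigr),\qquad
  0\le\mu_1-\mu_0\le\frac{\delta s^4}{2}.
\]
By \eqref{eq:mut}, $|\sin k\theta_t|\le ks^3/3$ and $1-\cos k\theta_t\le k^2s^6/18$, so that
\begin{equation}\label{eq:B}
  \frac{s^2}{3}-\frac{3s^4}{5}-\frac{ks^6}{6}-\frac{k^2s^8}{54}
  \le\frac{B_t(s)}{\delta s}\le\frac{s^2}{3}+\frac{ks^6}{6}.
\end{equation}

The beta integrals $I_m=\int_0^\infty s^{2m}(1+s^2)^{-k/2}\dd s$ satisfy
\[
  I_0=\frac{\sqrt\pi}{2}\,\frac{\Gamma(\frac{k-1}2)}{\Gamma(\frac k2)}\le\sqrt{\frac{\pi}{2(k-2)}},\qquad
  I_m=\frac{2m-1}{k-2m-1}\,I_{m-1}.
\]
Thus $I_m\le(2m-1)!!\sqrt{\pi/2}\,(k-2m-1)^{-m-1/2}$ for $1\le m\le4$. Moreover, $\int_0^\infty s^2e^{-ks^2/2}\dd s=\sqrt{\pi/2}\,k^{-3/2}$. Let $\rho=(k/(k-9))^{9/2}$, which is at most $1.18$. Inserting \eqref{eq:mut} and \eqref{eq:B} into \eqref{eq:interp}, we find
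\[
  1-\Bigl(\frac{27}{5}+\frac{15}{2}+\frac{35}{6}\Bigr)\frac\rho k
  \le\frac{3\sqrt{2\pi k}}{\delta}\bigl(\P(X_g\ge0)-\gamma_d\bigr)
  \le\Bigl(\frac{k}{k-3}\Bigr)^{3/2}+\frac{15\rho}{2k}.
\]
Both bounds are within $23/k$ of $1$, and $23/(3\sqrt{2\pi k})<1/5$ for $k\ge250$.
\end{proof}

\subsection{Uniform steps}\label{ssec:unif}

We now replace the uniform steps by Gaussian ones, one at a time. This is Lindeberg's method, as used for multilinear forms in \cite{Rot79,MOO10}. We work with characteristic functions, and obtain their decay from the symmetrization argument of G\"otze \cite{Got79}. No smoothing of the indicator function is then required, and the error remains linear in $\sum\tau_m^2$.

\begin{proposition}[Uniform versus Gaussian steps]\label{prop:unif}
We have
\[
  \bigl|\P(X_\xi\ge0)-\P(X_g\ge0)\bigr|\le\frac{9}{5k}\sum_m\tau_m^2 .
\]
\end{proposition}

The proof rests on a weighted estimate. Fix $m$, and consider the independent vectors
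\begin{equation}\label{eq:hybrid}
  \eta=(\eta_1,\ldots,\eta_n)=(g_1,\ldots,g_{m-1},\zeta,\xi_{m+1},\ldots,\xi_n).
\end{equation}
Let $h=\sum_ja_{mj}\eta_j$, which does not involve $\zeta$, and put $F_m(s)=\E\bigl[|h|^4e^{isX(\eta)}\bigr]$.

\begin{lemma}[Weighted characteristic functions]\label{lem:weighted}
For every $m$,
\[
  \int_0^\infty s^3|F_m(s)|\dd s\le\frac{11.1}{k^2}\,\E|h|^4 .
\]
\end{lemma}

\begin{proof}
We may assume that $\tau_m>0$. Let $\kappa=k-\frac12$, and let $\alpha\ge124$ and $\psi$ be as in Lemma~\ref{lem:major}.

\smallskip\noindent\emph{Step 1: removing the weight.}
Write $\eta_j=(u_j,r_j\sigma_j)$, where $u_j$ is the first coordinate, $r_j\ge0$, and $\sigma_j$ is a unit vector in $\R^{d-1}=\R^{2\kappa}$. Each $\eta_j$ is orthogonally invariant, so the $\sigma_j$ are uniform, independent of each other, and independent of $(u,r)$.

A simultaneous rotation of all $\eta_j$ preserves their law and the value of $X(\eta)$, and it rotates $h$. Let $h_1=\sum_ja_{mj}u_j$ be the first coordinate of $h$. Averaging over all rotations gives
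\[
  \frac{F_m(s)}{\E|h|^4}=\frac{\E\bigl[h_1^4\,e^{isX(\eta)}\bigr]}{\E h_1^4}.
\]
Conditioning on $(u,r)$, we bound the modulus of the last numerator by $\E[h_1^4\Psi(r)]$, where
\[
  \Psi(r)=\Bigl|\E_\sigma\exp\Bigl(iks\sum_{j,l}a_{jl}r_jr_l\langle\sigma_j,\sigma_l\rangle\Bigr)\Bigr|.
\]
Averaging over the signs of the $u_j$ turns $h_1^4$ into a nonnegative combination of the monomials $u_j^2u_l^2$, where $j,l\ne m$ and $j=l$ is allowed. Consequently,
\begin{equation}\label{eq:step1}
  |F_m(s)|\le\E|h|^4\cdot\E^*\Psi(r),
\end{equation}
where $\E^*$ refers to a mixture, not depending on $s$, of the probability measures with densities proportional to these monomials. We call these the \emph{tilted measures}. Under each of them the $\eta_j$ are still independent, and the $\sigma_j$ are still uniform and independent of the radii.

\smallskip\noindent\emph{Step 2: symmetrization.}
Choose a partition $\{1,\ldots,n\}=U\cup V$ with
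\begin{equation}\label{eq:cut}
  \sum_{j\in V}\sum_{l\in U}a_{jl}^2\ge\frac14 .
\end{equation}
This is possible because the mean of the left-hand side over all partitions is $1/4$. For $l\in U$, let $\sigma_l'$ be further independent uniform unit vectors in $\R^{d-1}$, and set
\[
  w_j=\sum_{l\in U}a_{jl}r_l(\sigma_l-\sigma_l'),\qquad W=\sum_{j\in V}r_j^2|w_j|^2 .
\]
In the definition of $\Psi$, apply the Cauchy--Schwarz inequality to the expectation over $(\sigma_j)_{j\in V}$, and expand the square using the $\sigma_l'$. The terms with both indices in $V$ cancel. Those with both indices in $U$ give a factor of modulus one which does not depend on $(\sigma_j)_{j\in V}$. The mixed terms give $\exp\bigl(2iks\sum_{j\in V}r_j\langle\sigma_j,w_j\rangle\bigr)$. Hence
\[
  \Psi(r)^2\le\E_{\sigma,\sigma'}\prod_{j\in V}\bigl|\varphi_\kappa(k^2s^2r_j^2|w_j|^2)\bigr|
  \le\E_{\sigma,\sigma'}\,\psi(ks^2W).
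\]
Here we used Lemma~\ref{lem:major}, the inequality $\psi(y)\psi(y')\le\psi(y+y')$, and $k\ge\kappa$. With \eqref{eq:step1}, this yields
\begin{equation}\label{eq:step2}
  |F_m(s)|\le\E|h|^4\cdot\bigl(\E^*\psi(ks^2W)\bigr)^{1/2}.
\end{equation}

\smallskip\noindent\emph{Step 3: negative moments of $W$.}
Fix one tilted measure. For $Z\ge0$, write $N(Z)=(\E Z^{-5})^{-1/5}$ with respect to this measure, with $N(Z)=0$ if the expectation is infinite. The functional $N$ is positively homogeneous and multiplicative on independent variables. By the reverse Minkowski inequality, it is also superadditive.

Put $\beta=0.985$. With $x=\kappa-3$, we have
\[
  N(G_\kappa)=\bigl(x(x^2-1)(x^2-4)\bigr)^{1/5}\ge x-\frac5x\ge k-3.6\ge\beta k .
\]
If $Z$ has the law $\mathrm{Beta}(\kappa,b)$ with $b\le5/2$, then
\[
  N(Z)=\prod_{p=1}^5\Bigl(\frac{\kappa-p}{\kappa+b-p}\Bigr)^{1/5}\ge\frac{\kappa-5}{\kappa-5/2}\ge\beta .
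\]
Next, let $Y$ be the endpoint of a uniform walk in $\R^{d-1}$ whose step lengths $b_l$ are random but independent of the directions. Corollary~\ref{cor:mom}, applied conditionally in dimension $d-1$, gives
\begin{equation}\label{eq:khin}
  N(|Y|^2)\ge N(G_\kappa/\kappa)\,N\Bigl(\sum_lb_l^2\Bigr)\ge\beta\,N\Bigl(\sum_lb_l^2\Bigr).
\end{equation}

We apply these bounds to the radii.
\begin{itemize}
\item For $j<m$, the variable $r_j^2$ is independent of $u_j$, so the tilt does not affect it. It is distributed like $G_\kappa/k$, and $N(r_j^2)\ge\beta$.
\item For $j>m$, the variable $r_j^2=1-u_j^2$ has the law $\mathrm{Beta}(\kappa,b)$ with $b\in\{\frac12,\frac32,\frac52\}$, according to the power of $u_j$ in the tilt. Again $N(r_j^2)\ge\beta$.
\item By \eqref{eq:zeta}, $r_m=|\sqrt{1-T}\,g'+\sqrt T\,\omega'|$, where $g'$ and $\omega'$ are $g$ and $\omega$ without their first coordinates. Here $|g'|^2$ is distributed like $G_\kappa/k$, and $|\omega'|^2$ has the law $\mathrm{Beta}(\kappa,\frac52)$. Conditioning on $T$ and using \eqref{eq:khin} and superadditivity, we get $N(r_m^2)\ge\beta^2$.
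\end{itemize}
In particular, $N(r_j^2)N(r_l^2)\ge\beta^3$ whenever $j\ne l$. For $j\in V$, the vector $w_j$ is independent of $r_j$, and it is a walk in which each step length $|a_{jl}|r_l$, $l\in U$, occurs twice. So, by \eqref{eq:khin} and \eqref{eq:cut},
\[
  N(W)\ge\sum_{j\in V}N(r_j^2)\,N(|w_j|^2)
  \ge2\beta\sum_{j\in V}\sum_{l\in U}a_{jl}^2\,N(r_j^2)N(r_l^2)\ge\frac{\beta^4}{2}>0.47 .
\]
As this holds for every tilted measure, we conclude that
\begin{equation}\label{eq:step3}
  \E^*W^{-5}\le0.47^{-5},\qquad\E^*W^{-3}\le0.47^{-3}.
\end{equation}

\smallskip\noindent\emph{Step 4: integration.}
Since $\alpha\ge124$,
\[
  \int_0^\infty y^2\psi(y)\dd y=2\prod_{p=1}^3\frac{\alpha}{\alpha-p}\le2.11,\qquad
  \int_0^\infty y^4\psi(y)\dd y=24\prod_{p=1}^5\frac{\alpha}{\alpha-p}\le27.2 .
\]
The Cauchy--Schwarz inequality and \eqref{eq:step3} now give
\begin{align*}
  \Bigl(\int_0^\infty y\,\bigl(\E^*\psi(yW)\bigr)^{1/2}\dd y\Bigr)^2
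  &\le\int_0^\infty\frac{\mathrm dy}{1+y^2/64}\cdot\E^*\!\int_0^\infty\Bigl(y^2+\frac{y^4}{64}\Bigr)\psi(yW)\dd y\\
  &\le4\pi\Bigl(\frac{2.11}{0.47^3}+\frac{27.2}{64\cdot0.47^5}\Bigr)<4\pi\cdot39<22.2^2 .
\end{align*}
The lemma follows from \eqref{eq:step2} by the substitution $y=ks^2$, under which $s^3\dd s=y\dd y/(2k^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unif}]
As a function of its $m$th argument $\eta_m$, the form $X$ equals $2k\langle h,\eta_m\rangle$ plus terms free of $\eta_m$. We replace $\xi_m$ by $g_m$ for $m=1,\ldots,n$ in turn, and apply \eqref{eq:shift} with $x=2ksh$, conditionally on the other vectors. The result is the identity
\[
  \E e^{isX_g}-\E e^{isX_\xi}=\frac{k^2s^4}{2(k+1)}\sum_mF_m(s).
\]
For $j\ne m$, the vectors in \eqref{eq:hybrid} satisfy $\E|\eta_j|^2=1$ and $\E|\eta_j|^4\le1+1/k$. Therefore
\[
  \E|h|^4=\sum_ja_{mj}^4\E|\eta_j|^4+\Bigl(1+\frac1k\Bigr)\sum_{j\ne l}a_{mj}^2a_{ml}^2\le\frac{k+1}{k}\,\tau_m^2 .
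\]
By \eqref{eq:inv} and Lemma~\ref{lem:weighted}, the two probabilities differ by at most
\[
  \frac1\pi\cdot\frac{k^2}{2(k+1)}\cdot\frac{11.1}{k^2}\cdot\frac{k+1}{k}\sum_m\tau_m^2
  =\frac{11.1}{2\pi k}\sum_m\tau_m^2 ,
\]
and $11.1/(2\pi)<9/5$.
\end{proof}

\subsection{The best constant}

\begin{theorem}[Quadratic forms]\label{thm:main}
Let $d\ge500$, and let $A$ be a real symmetric matrix which is not diagonal. Then
\begin{equation}\label{eq:main}
  \left|\P(Q_A\ge\tr A)-\gamma_d-\frac{\delta(A)}{3\sqrt{\pi d}}\right|\le\frac{4\,\delta(A)}{d}.
\end{equation}
In particular,
\begin{equation}\label{eq:stab}
  \P(Q_A\ge\tr A)\ge\gamma_d+\frac{\delta(A)}{120\sqrt d}>\gamma_d .
\end{equation}
\end{theorem}

\begin{proof}
After normalizing $A$, the probability in question is $\P(X_\xi\ge0)$. By Propositions~\ref{prop:gauss} and~\ref{prop:unif} and Lemma~\ref{lem:infl}, the left-hand side of \eqref{eq:main} is at most $\delta/(5k)+9\delta/(5k)=4\delta/d$. For \eqref{eq:stab}, recall that $\delta>0$ and observe that
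\[
  \frac{1}{3\sqrt\pi}-\frac{4}{\sqrt{500}}>0.188-0.179>\frac1{120}.\qedhere
\]
\end{proof}

\begin{corollary}[Best constant in the K\"onig--Rudelson inequality]\label{cor:best}
Let $d\ge500$. Then $\P(|S|\ge|a|)>\gamma_d$ for all $n$ and all $a\in\R^n$, and $c_d=\gamma_d$.
\end{corollary}

\begin{proof}
If at most one $a_j$ is nonzero, the probability is $1$. Otherwise, apply \eqref{eq:stab} with $a_{jl}=a_ja_l$. For $n$ equal steps,
\[
  \delta(A)=1-\frac{n-2}{\sqrt{n(n-1)}},
\]
which tends to $0$ as $n\to\infty$. By \eqref{eq:main}, the probability then tends to $\gamma_d$.
\end{proof}

\begin{remark}
Applying \eqref{eq:stab} to $-A$ as well, we obtain $\gamma_d<\P(Q_A\ge\tr A)<1-\gamma_d$, and neither bound can be improved. Some restriction on the dimension is necessary, because $c_1=7/32$ is smaller than $\gamma_1\approx0.317$.
\end{remark}

\begin{example}[Random step lengths]
Let $Y_1,\ldots,Y_n$ be independent rotationally invariant random vectors in $\R^d$, with $d\ge500$. Conditioning on their lengths, we find
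\[
  \P\bigl(|Y_1+\cdots+Y_n|^2\ge|Y_1|^2+\cdots+|Y_n|^2\bigr)>\gamma_d .
\]
No moment assumption is needed, and the vectors need not have the same law.
\end{example}

\section{Distances in all dimensions $d\ge3$}\label{sec:low}

\subsection{Log-concavity of the densities}

In three dimensions, the log-concavity of the density of $|S|$ follows from the description of polygon spaces by convex polytopes \cite{KM96,CS16}. In higher dimensions these polytopes carry a weight, and the next lemma shows that the weight is log-concave.

\begin{lemma}[A concave function of a triangle]\label{lem:tri}
Let $\mathcal A(a,b,c)$ be the area of the triangle with sides $a,b,c$. Then $\mathcal A^2/(abc)$ is concave on the open cone defined by the strict triangle inequalities.
\end{lemma}

\begin{proof}
Substitute $a=x_2+x_3$, $b=x_1+x_3$, $c=x_1+x_2$ with $x_j>0$, and let $s=x_1+x_2+x_3$. By Heron's formula, $\mathcal A^2=sx_1x_2x_3$, and so
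\[
  H:=\frac{abc}{\mathcal A^2}=\frac1{x_1}+\frac1{x_2}+\frac1{x_3}-\frac1s .
\]
The second derivative of $H$ in a direction $v$ is $2\sum v_j^2/x_j^3-2(\sum v_j)^2/s^3$. It is nonnegative by the Cauchy--Schwarz inequality, because $\sum x_j^3\le s^3$. Thus the set $\{1/H\ge1\}$ is convex. Since $1/H$ is positive and homogeneous of degree one, it is concave.
\end{proof}

\begin{theorem}[Log-concavity]\label{thm:lc}
Let $d\ge3$, $n\ge2$ and $a_1,\ldots,a_n>0$. Then $|S|$ has a density $p_n$ such that $r^{-(d-1)/2}p_n(r)$ is log-concave on $(0,\infty)$. In particular, $p_n$ is log-concave.
\end{theorem}

\begin{proof}
Define $K(a,b,c)=(\mathcal A^2/(abc))^{(d-3)/2}$ on the cone of triangles, and $K=0$ elsewhere. By Lemma~\ref{lem:tri}, $K$ is log-concave on $\R^3$.

A step of length $b$ from a point at distance $x$ leads to the distance $r=(x^2+b^2+2xb\Lambda)^{1/2}$, where $\Lambda$ has density proportional to $(1-\lambda^2)^{(d-3)/2}$ on $[-1,1]$; see \cite{Kin63} or \cite[Section~2]{BSV16}. Since $1-\Lambda^2=4\mathcal A(x,b,r)^2/(xb)^2$, the density of the new distance is
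\[
  C\Bigl(\frac{r}{xb}\Bigr)^{(d-1)/2}K(x,b,r),
\]
with $C$ depending only on $d$. Hence, up to constant factors, the functions $q_n(r)=r^{-(d-1)/2}p_n(r)$ satisfy
\[
  q_2(r)=K(a_1,a_2,r),\qquad q_{n+1}(r)=\int_0^\infty q_n(x)K(x,a_{n+1},r)\dd x .
\]
By Pr\'ekopa's theorem \cite{Pre73}, marginals of log-concave functions are log-concave. The claim follows by induction on $n$.
\end{proof}

\subsection{A lower bound for the constant}

We combine Theorem~\ref{thm:lc} with a comparison to the exponential law, of a kind familiar from reliability theory \cite{BP65}.

\begin{theorem}[A bound in every dimension $d\ge3$]\label{thm:low}
Let $d\ge3$ and $M_d=\E|g|=\Gamma(k+\frac12)/(\sqrt k\,\Gamma(k))$. Then
\[
  c_d\ge\exp\left(-1-\sqrt{\frac{1-M_d}{1+M_d}}\,\right)>0.3 .
\]
\end{theorem}

\begin{proof}
We may assume that $|a|=1$, $n\ge2$ and all $a_j>0$. By Theorem~\ref{thm:lc} and Pr\'ekopa's theorem, $-\log\P(|S|\ge r)$ is convex and strictly increasing on the interior of the support of $|S|$. Its inverse $f\colon(0,\infty)\to(0,\infty)$ is concave and increasing, and $|S|$ is distributed like $f(G_1)$. Since $\E|S|^2=1$, there is $x>0$ with $f(x)=1$, and $\P(|S|\ge1)=e^{-x}$.

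Put $y=x-1$. We may assume that $y>0$. Let $c>0$ be the slope of a supporting line of $f$ at $x$, so that
\[
  0\le f(G_1)\le1+c(G_1-x).
\]
Second moments give $1\le1-2cy+c^2(1+y^2)$, that is, $c\ge2y/(1+y^2)$. First moments and Corollary~\ref{cor:mom} then give
\[
  M_d\le\E|S|\le1-cy\le\frac{1-y^2}{1+y^2}.
\]
Thus $y^2\le(1-M_d)/(1+M_d)$, which is the first inequality.

Finally, $M_d$ increases with $d$, because concavity of $\Gamma'/\Gamma$ implies $(\Gamma'/\Gamma)(k+\frac12)-(\Gamma'/\Gamma)(k)\ge1/(2k)$. For $M_3=\sqrt{8/(3\pi)}$, the bound equals $0.3004\ldots$
\end{proof}

\begin{example}[Three dimensions]
Theorem~\ref{thm:low} and \eqref{eq:gamma} show that $0.300<c_3<0.392$, compared with the lower bound $0.1268$ in \eqref{eq:KR}. For three and four unit steps, the piecewise polynomial densities recorded in \cite[Section~2.2]{BSV16} give the probabilities $\sqrt3/4\approx0.433$ and $5/12\approx0.417$. Both exceed $\gamma_3$.
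\end{example}

\section{Conclusion}\label{sec:conc}

We have determined the best constant \eqref{eq:cd}, and its analogue for quadratic forms, in every dimension $d\ge500$. The threshold comes from our estimates. In particular, the proof of Proposition~\ref{prop:unif} bounds the modulus of $F_m$, although only its imaginary part enters \eqref{eq:inv}. The following questions remain open.

\begin{itemize}
\item Is $c_d=\gamma_d$ for all $2\le d<500$? We expect so. In the plane this would mean $c_2=1/e$, and there we have not improved on \eqref{eq:KR}.
\item What is the least dimension from which $\P(Q_A\ge\tr A)\ge\gamma_d$ holds for all symmetric matrices $A$?
\item For fixed $n$ and $d\ge2$, is $\P(|S|\ge|a|)$ smallest when all steps have the same length?
\end{itemize}

\end{document}
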